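\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title[A short proof of the bounds on $R^{cl}(\omega+n,3)$]{A short proof of the Kaya--Sa\u{g}lam bounds on $R^{cl}(\omega+n,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} In this paper, we give a short proof that the closed Ramsey numbers satisfy
\begin{align*}
R^{cl}(\omega+n,3) &\geq \omega^2 \cdot n + \omega \cdot (R(n,3)-n)+n,\\
R^{cl}(\omega+n,3) &\leq \omega^2 \cdot n + \omega \cdot (R(n-1,3)+n-2)+n
\end{align*}
whenever $2 \leq n<\omega$. The first inequality is due to Kaya and Sa\u{g}lam. The second sharpens both of their upper bounds, and its proof needs neither canonical colorings nor a case analysis.
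\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The partition calculus of Erd\H os and Rado \cite{ErdosRado56} asks for homogeneous sets of a given order type, and its topological version, studied by Baumgartner \cite{Baumgartner86}, asks for homogeneous sets of a given homeomorphism type. Closed Ramsey numbers, investigated by Caicedo and Hilton \cite{CaicedoHilton17}, arise when both demands are made at once. Our aim is to simplify the proof of the bounds that Kaya and Sa\u{g}lam \cite{KayaSaglam} obtained for one family of these numbers. We begin with the definitions.

A set of ordinals, with the subspace topology, is a \textit{closed copy} of an ordinal $\alpha$ if some order-isomorphism from it onto $\alpha$ is a homeomorphism. The \textit{closed Ramsey number} $R^{cl}(\alpha,3)$ is the least ordinal $\gamma$ such that every coloring of the two-element subsets of $\gamma$ in red and blue admits a closed copy of $\alpha$ with all pairs red, or a triangle with all pairs blue. For finite $\alpha=k$, this is the classical Ramsey number $R(k,3)$.

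Caicedo and Hilton found the values $R^{cl}(\omega+1,3)=\omega^2+1$ and $R^{cl}(\omega+2,3)=\omega^2 \cdot 2+\omega+2$. For $n \geq 3$, their work bounds $R^{cl}(\omega+n,3)$ from above by an ordinal with leading term $\omega^2 \cdot (R(n-1,3)+1)$; see \cite[Sections 4 and 5]{CaicedoHilton17}. Kaya and Sa\u{g}lam then identified the true leading term.

\begin{fact}[{\cite[Theorems 1, 2 and 3]{KayaSaglam}}]\label{ksbounds} Let $n \geq 3$ be an integer. Then
\begin{align}
R^{cl}(\omega+n,3) &\geq \omega^2 \cdot n + \omega \cdot (R(n,3)-n)+n, \label{ks1}\\
R^{cl}(\omega+n,3) &\leq \omega^2 \cdot n + \omega \cdot (R(2n-3,3)+1)+1, \label{ks2}\\
R^{cl}(\omega+n,3) &\leq \omega^2 \cdot n + \omega \cdot (n^2-4)+1. \label{ks3}
\end{align}
\end{fact}

The original proofs of \eqref{ks2} and \eqref{ks3} pass to the canonical colorings of Mermelstein \cite{Mermelstein19}, restrict their possible patterns through eight lemmas, and end with a separate case analysis for each bound. The recent paper \cite{Duman26} lists \cite{KayaSaglam} as the state of the art for these numbers, and we know of no other proof.

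We shall prove all of Fact \ref{ksbounds} without using any result of these papers. The first theorem is \eqref{ks1}, with the case $n=2$ included.

\begin{theorem}\label{lower} Let $n \geq 2$ be an integer. Then
\[ R^{cl}(\omega+n,3) \geq \omega^2 \cdot n + \omega \cdot (R(n,3)-n)+n.\]
\end{theorem}

The second theorem is a single upper bound that replaces the other two.

\begin{theorem}\label{upper} Let $n \geq 2$ be an integer. Then
\[ R^{cl}(\omega+n,3) \leq \omega^2 \cdot n + \omega \cdot (R(n-1,3)+n-2)+n.\]
\end{theorem}

\begin{corollary}\label{oldbounds} Both \eqref{ks2} and \eqref{ks3} hold, with strict inequality, for all integers $n \geq 3$.
\end{corollary}

For $n=2$, the two theorems meet at the value found by Caicedo and Hilton. In general, they place the coefficient of $\omega$ in $R^{cl}(\omega+n,3)$ within $n$ of $R(n,3)$. Since $R(n,3) \geq cn^2/\log n$ for some constant $c>0$ \cite{Kim95}, this coefficient is asymptotically equal to $R(n,3)$. The remaining sections are arranged as follows.

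In Section 2, we restate the problem in terms of graphs and fix our notation.

In Section 3, we prove Theorem \ref{lower}. Up to some inessential edges, the graph used there is the one constructed in \cite[Section 3]{KayaSaglam}. Our only contribution is to describe it with three classes of vertices, which shortens the verification.

In Section 4, we prove Theorem \ref{upper}. The ultrafilter argument of Lemma \ref{cover} comes from the stepping-up method of \cite[Section 5]{CaicedoHilton17}. It covers a final segment by two red homogeneous sets and a finite set. From \cite{KayaSaglam} we take the idea of trying $\omega^2,\omega^2 \cdot 2,\dots,\omega^2 \cdot n$ as the last points of a red copy of $\omega+n$. The simplification comes from combining the two: when this attempt fails, one of the covering sets contains one of its own limit points, and so has at most $n-2$ points beyond it. (A related count, for canonical colorings, occurs in \cite[Section 5]{KayaSaglam}.) The other covering set then contains a whole interval of type $\omega+n$.

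In Section 5, we deduce Corollary \ref{oldbounds} by comparing coefficients.

\section{Preliminaries}

Fix an integer $n \geq 2$ for the rest of the paper. We identify a coloring with the graph formed by its blue pairs, so that the red homogeneous sets are the independent sets. Since a graph on $\gamma$ restricts to every smaller ordinal, $R^{cl}(\omega+n,3)>\gamma$ holds if and only if some triangle-free graph on $\gamma$ has no independent closed copy of $\omega+n$.

The closed copies of $\omega+n$ are exactly the sets
\begin{equation}\label{copy}
S \cup \{\lambda\} \cup Y,
\end{equation}
where $S$ has order type $\omega$, $\lambda=\sup S$, and $Y$ consists of $n-1$ ordinals greater than $\lambda$. In particular, every interval $[\alpha,\alpha+\omega+n)$ is such a copy.

We write $N(x)$ for the set of neighbors of a vertex $x$. In a triangle-free graph, each $N(x)$ is independent and, by Ramsey's theorem, every infinite set of vertices has an infinite independent subset. As for the finite Ramsey numbers, we have $R(1,3)=1$ and $R(2,3)=3$, and adding an isolated vertex to an extremal graph shows that $R(k,3)<R(k+1,3)$.

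Finally, for $i<\omega$, put
\[ \lambda_i=\begin{cases} \omega^2 \cdot i & \text{if } i \leq n,\\ \omega^2 \cdot n+\omega \cdot (i-n) & \text{if } i>n. \end{cases}\]

\section{A lower bound}

Let $r=R(n,3)$, so that $r>n$, and let $\gamma=\lambda_r+(n-1)$. Split $\gamma$ into the sets
\[ L=\{\lambda_1,\dots,\lambda_{r-1}\}, \qquad A=\{\alpha+1: \alpha<\lambda_n\}, \qquad B=\gamma \setminus (L \cup A).\]
Choose a triangle-free graph $\HH$ on $L$ with no independent set of size $n$. It has an independent set of size $n-1$, since otherwise adding an isolated vertex would contradict the definition of $r$. We may therefore assume that $\{\lambda_1,\dots,\lambda_{n-1}\}$ is independent. Extend $\HH$ to a graph $\GG$ on $\gamma$ by joining $x<y$ whenever
\begin{itemize}
\item[(a)] $x \in A$ and $y \in B$, or
\item[(b)] $x \in B$ and $y$ is the least element of $L$ above $x$, or
\item[(c)] $x \in L$ and $y \in A$.
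\end{itemize}

\begin{lemma}\label{trianglefree} There is no triangle in $\GG$.
\end{lemma}

\begin{proof} A vertex of $B$ has at most one neighbor in $L$, and the neighbors in $L$ of a vertex of $A$ lie in the independent set $\{\lambda_1,\dots,\lambda_{n-1}\}$. Since $\HH$ is triangle-free, it follows that a triangle has at most one vertex in $L$. As $A$ and $B$ are independent, it must consist of some $a \in A$, $b \in B$ and $\ell \in L$. Then (a), (b) and (c) give $a<b<\ell<a$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}] The claim is that $R^{cl}(\omega+n,3)>\gamma$. By Lemma \ref{trianglefree}, it is enough to rule out an independent set $S \cup \{\lambda\} \cup Y$ of the form \eqref{copy} in $\GG$. Suppose that there is one. Only $n-2$ vertices lie above $\lambda_r$, so $\lambda<\lambda_r$.

If $\lambda \notin L$, then $\lambda=\omega^2 \cdot i+\omega \cdot (k+1)$ for some $i<n$ and $k<\omega$. Thus $\lambda \in B$ and all large elements of $S$ lie in $A$, contrary to (a).

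Hence $\lambda=\lambda_i$ for some $1 \leq i<r$. Pick $s \in S$ above $\lambda_{i-1}$. Then $s \notin L$, and $s \notin B$ by (b), so $s \in A$. Now $Y$ misses $B$ by (a) applied to $s$, and misses $A$ by (c) applied to $\lambda$. So $\{\lambda\} \cup Y$ is an independent subset of $L$ of size $n$, contrary to the choice of $\HH$.
\end{proof}

\section{An upper bound}

Let $m=R(n-1,3)+n-2$ and $\gamma=\lambda_{n+m}+n$, so that Theorem \ref{upper} asserts $R^{cl}(\omega+n,3) \leq \gamma$. Throughout this section we suppose that this fails, and fix a triangle-free graph on $\gamma$ with no independent closed copy of $\omega+n$.

\begin{lemma}\label{cofinal} If $I$ is independent and $1 \leq i \leq n$, then $\lambda_i \setminus I$ is cofinal in $\lambda_i$.
\end{lemma}

\begin{proof} For each $\alpha<\lambda_i=\omega^2 \cdot i$, the interval $[\alpha,\alpha+\omega+n)$ lies below $\lambda_i$. Being a closed copy of $\omega+n$, it is not contained in $I$.
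\end{proof}

\begin{lemma}\label{cover} For each $1 \leq i \leq n$, there is an independent set $D_i$ such that
\[ F_i=(\lambda_i,\gamma) \setminus (N(\lambda_i) \cup D_i)\]
has no independent subset of size $n-1$. In particular, $|F_i|<R(n-1,3)$.
\end{lemma}

\begin{proof} By Lemma \ref{cofinal}, there is a set $S$ of order type $\omega$ and supremum $\lambda_i$ that is disjoint from $N(\lambda_i)$. By Ramsey's theorem, we may take $S$ to be independent. Let $\UU$ be a non-principal ultrafilter on $S$ and put
\[ D_i=\{x<\gamma: N(x) \cap S \in \UU\}.\]
Any two vertices of $D_i$ have a common neighbor, so $D_i$ is independent.

Suppose that $Y \subseteq F_i$ is independent and has size $n-1$. Since $Y$ is finite and misses $D_i$, the set $S'=S \setminus \bigcup_{y \in Y} N(y)$ belongs to $\UU$, and hence is infinite. Since $Y$ also misses $N(\lambda_i)$, the set $S' \cup \{\lambda_i\} \cup Y$ is an independent closed copy of $\omega+n$, a contradiction.
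\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}] There are $1 \leq i<j \leq n$ with $\lambda_j \notin F_i$. Indeed, otherwise no two of $\lambda_1,\dots,\lambda_n$ would be adjacent, and $\{\lambda_2,\dots,\lambda_n\}$ would be an independent subset of $F_1$ of size $n-1$. Fix such $i$ and $j$. One of the independent sets $N(\lambda_i)$ and $D_i$ contains $\lambda_j$. Call it $P$, and call the other one $Q$. Thus
\[ (\lambda_i,\gamma) \subseteq P \cup Q \cup F_i.\]

By Lemma \ref{cofinal}, the set $\lambda_j \setminus Q$ is cofinal in $\lambda_j$. As $F_i$ is finite, $P$ contains a set of order type $\omega$ with supremum $\lambda_j$. It also contains $\lambda_j$, but no set of the form \eqref{copy}. So $P$ has at most $n-2$ elements above $\lambda_j$, and the number of vertices above $\lambda_j$ that lie outside $Q$ is at most
\[ (n-2)+|F_i|<m.\]
The $m$ intervals
\[ [\lambda_{k-1}+n,\ \lambda_k+n), \qquad n<k \leq n+m,\]
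are pairwise disjoint closed copies of $\omega+n$ inside $(\lambda_j,\gamma)$. One of them is therefore contained in the independent set $Q$, and this contradiction proves the theorem.
\end{proof}

\section{The earlier upper bounds}

It remains to compare $m=R(n-1,3)+n-2$ with the coefficients in Fact \ref{ksbounds}.

\begin{proof}[Proof of Corollary \ref{oldbounds}] Let $n \geq 3$. Theorem \ref{upper} gives
\[ R^{cl}(\omega+n,3)<\omega^2 \cdot n+\omega \cdot (m+1).\]
Since $R(k,3)$ is strictly increasing in $k$ and $2n-3=(n-1)+(n-2)$, we have $m \leq R(2n-3,3)$. This yields \eqref{ks2} with strict inequality. The bound $R(k,3) \leq \binom{k+1}{2}$ of Erd\H os and Szekeres \cite{ErdosSzekeres35} gives
\[ m+1 \leq \binom{n}{2}+n-1=\frac{n-1}{2}\,(n+2) \leq (n-2)(n+2)=n^2-4,\]
which yields \eqref{ks3} with strict inequality.
\end{proof}

\begin{thebibliography}{DGKST26}

\bibitem[Bau86]{Baumgartner86}
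James~E. Baumgartner, \emph{Partition relations for countable topological spaces}, J. Combin. Theory Ser. A \textbf{43} (1986), no.~2, 178--195.

\bibitem[CH17]{CaicedoHilton17}
Andr\'{e}s~Eduardo Caicedo and Jacob Hilton, \emph{Topological {R}amsey numbers and countable ordinals}, Foundations of mathematics, Contemp. Math., vol. 690, Amer. Math. Soc., Providence, RI, 2017, pp.~87--120.

\bibitem[DGKST26]{Duman26}
Necdet Duman, \"Ozge G\"on\"ul, Burak Kaya, Jayatra Saxena, and Yi\u{g}ithan Tamer, \emph{On closed {R}amsey numbers of small countable ordinals}, arXiv:2604.23433, 2026.

\bibitem[ER56]{ErdosRado56}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem[ES35]{ErdosSzekeres35}
P.~Erd\H{o}s and G.~Szekeres, \emph{A combinatorial problem in geometry}, Compos. Math. \textbf{2} (1935), 463--470.

\bibitem[Kim95]{Kim95}
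Jeong~Han Kim, \emph{The {R}amsey number {$R(3,t)$} has order of magnitude {$t^2/\log t$}}, Random Structures Algorithms \textbf{7} (1995), no.~3, 173--207.

\bibitem[KS20]{KayaSaglam}
Burak Kaya and Irmak Sa\u{g}lam, \emph{On the closed {R}amsey numbers {$R^{cl}(\omega+n,3)$}}, arXiv:2005.09519, 2020.

\bibitem[Mer19]{Mermelstein19}
Omer Mermelstein, \emph{Calculating the closed ordinal {R}amsey number {$R^{cl}(\omega\cdot 2, 3)$}}, Israel J. Math. \textbf{230} (2019), no.~1, 387--407.

\end{thebibliography}

\end{document}
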